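\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\Mst}{\mathcal M^{\rm st}}
\newcommand{\Mpst}{\mathcal M^{\rm pst}}
\newcommand{\End}{\mathcal{E}nd_0}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}

\title[$\PU(2)$-Instantons on Kato Surfaces]{Moduli Spaces of $\PU(2)$-Instantons on Kato Surfaces\\ with Arbitrary $b_2$ and Arbitrary Gauduchon Metric}
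\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the moduli space of polystable rank two bundles with determinant $K$ and $c_2=0$ on every Kato surface and for every Gauduchon metric. Sch\"obel treated the case $n=b_2=1$. For any $n$, the moduli space arises from a fibration over a disc, with general fibre $\PP^{n-1}$, by blowing up finitely many explicit points and gluing each exceptional divisor to a fibre. For metrics on a wall, pairs of points are identified as well. The stable part is irreducible and has only normal crossings, and the number of components of its singular locus is unbounded when the metric on an Enoki surface varies. We also classify the non-filtrable bundles. They become filtrable on the double cover and depend on at most $(n-1)/2$ parameters.
\end{abstract}

\maketitle

\section{Introduction}

The Kobayashi--Hitchin correspondence \cite{Bu,LT} identifies instantons on a compact complex surface with polystable holomorphic bundles. On a surface without meromorphic functions these are still hard to classify. A bundle need not be an extension of line bundles, and it is difficult to see how different families of extensions fit together. For a minimal class VII surface $S$ with canonical bundle $K$ and $n=b_2(S)>0$, the most studied example is the moduli space $\Mpst$ of polystable bundles $E$ with
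\begin{equation}\label{type}
\operatorname{rank}E=2,\qquad \det E\cong K,\qquad c_2(E)=0 .
\end{equation}
It is compact of expected complex dimension $n$, and Teleman used it to produce curves for $n=1$ and $n=2$ \cite{T05,T10}.

Sch\"obel \cite{Sch} computed this space for $n=1$ and all Gauduchon metrics. It is a closed disc if $\deg K<0$, it acquires self-intersections as $\deg K$ grows, and it contains at most one non-filtrable bundle. For $n=2$ and $\deg K<0$, Teleman analysed one component in the course of his proof by contradiction, and was led to a four-sphere \cite{T10}. For general $n$ he proved a smoothness criterion on surfaces that are not of Enoki type \cite{T10} and gave local models at regular reducible instantons \cite{T15}. Toma excluded compact components on blown-up Hopf surfaces \cite{To}.

In this article we extend Sch\"obel's theorem to \emph{every} $n$, still for \emph{every} Gauduchon metric. We work on Kato surfaces. According to the recently announced proof of the global spherical shell conjecture \cite{OAI,Li}, these are all the minimal class VII surfaces with $b_2>0$. Our proofs do not use that result.

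The answer is Theorem~\ref{main}. There is a compact space $\X$ fibred over a closed disc, whose non-zero points we regard as line bundles $L\in\Pic^0(S)$. The general fibre is the space $\PP^{n-1}$ of extensions $0\to L\to E\to KL^{-1}\to0$, and away from the split bundles the central fibre is a normal crossing divisor with $n$ components. Each $R\in\Pic^0(S)$ with $H^0(R^2)\ne0$ and $2\deg R\le\deg K$ determines a point $A_R\in\X$. To obtain $\Mpst$ one blows up $A_R$ and glues the exceptional divisor to the fibre over $R$. In the limit case $2\deg R=\deg K$ that fibre is a point, and $A_R$ is identified with it. This accounts for all singularities of the stable part and for all changes of topology with the metric. Non-filtrable bundles are elementary modifications of direct images from the double cover. They depend on at most $(n-1)/2$ parameters, and the bound is attained for every odd $n$.

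Our method is to show that each bundle of type \eqref{type} is trivial on the spherical shell, and hence is given by $n$ holomorphic matrices. The map to the disc is a trace. The triviality is proved by deforming to blown-up Hopf surfaces, an idea used in \cite{TT,Sch}, and applying an extension theorem of Siu. The description of line subbundles, the fibration by extensions for $n\le2$, the canonical extension $A_{\cO}$ and the use of the double cover go back to \cite{T05,T10}. For $n=1$ the bundles $A_R$ and their role are due to \cite{Sch}. We also borrow elementary modifications of families from the theory of flips \cite{Th}, unitary normal forms from the theory of Blaschke--Potapov products, and cyclic vectors from the theory of difference equations.

\medskip
Section~\ref{sec:kato} fixes a presentation of Kato surfaces. Section~\ref{sec:filt} treats filtrable bundles, and section~\ref{sec:mat} describes all bundles by matrices. The local structure and stability are studied in sections~\ref{sec:local} and~\ref{sec:stab}. We construct $\X$ in section~\ref{sec:model}, classify the non-filtrable bundles in section~\ref{sec:nonf}, and prove the main theorem in the last section.

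\section{Kato surfaces}\label{sec:kato}

Throughout, $S$ is a Kato surface, that is, a minimal compact surface with $n=b_2(S)>0$ that contains a global spherical shell. We use the following standard facts \cite{Ka,Dl,En}.
\begin{itemize}
\item We have $\pi_1(S)\cong\Z$, $h^1(\cO)=1$, $h^2(\cO)=0$ and $\Pic^0(S)=\operatorname{Hom}(\pi_1(S),\C^*)$. Meromorphic functions are constant.
\item $H^2(S,\Z)$ has a basis $e_1,\dots,e_n$ with $e_i\cdot e_j=-\delta_{ij}$ and $k:=c_1(K)=\sum e_i$. We write $e_I=\sum_{i\in I}e_i$. By minimality,
\begin{equation}\label{nef}
k\cdot D\ge0\qquad\text{for every effective divisor }D .
\end{equation}
\item Either no non-zero divisor is homologous to zero, or $S$ is \emph{of Enoki type}. In the second case the rational curves $C_i$ have classes $e_i-e_{i+1}$, $i\in\Z/n$, and form a cycle $C$. The divisors homologous to zero are the multiples of $C$. The bundle $\cO_C(C)$ has degree zero on each component and infinite order. There are no other curves, except for one elliptic curve of class $-k$ on a parabolic Inoue surface.
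\end{itemize}

Kato's construction presents $S$ by a periodic sequence of blow-ups of infinitely near points, and $S$ depends only on the germs of these maps. At each point choose coordinates $(z,w)$ in which the latest exceptional curve is $\{z=0\}$. The blow-downs become germs $f_i=z\cdot(\alpha_i,\beta_i)$, $i\in\Z/n$. The germ $F=f_1\circ\dots\circ f_n$ is a contraction, and $\prod\alpha_i(0)$ is an eigenvalue of $dF(0)$. After rescaling the coordinates $z$ we may therefore assume $|\alpha_i(0)|<1$ for all $i$. For $0<r\ll r'\ll1$ each $f_i$ maps $\{|z|\le r,|w|\le r'\}$ into its interior. Rescaling once more, we obtain
\[
f_i(\bar B)\subset B,\qquad B=\{|z|<1,\ |w|<1\},
\]
with $f_i$ holomorphic near $\bar B$. The non-zero number $\kappa=\prod_i(z^{-1}\det df_i)(0)$ is multiplied by $r^n$ in the last step, so we may assume $|\kappa|<1$.

Take copies $B_i$ of $B$, and let $\pi\colon\hat B_i\to B_i$ be the blow-up of the origin, with exceptional curve $\Gamma$. Then $f_i=\pi\circ\sigma_i$ for an embedding $\sigma_i\colon\bar B_i\to\hat B_{i-1}$. The surface $S$ is obtained from the manifolds $\hat B_{i-1}\setminus\{\sigma_i(0)\}$ by identifying each $x\in B_i\setminus\{0\}\subset\hat B_i$ with $\sigma_i(x)$.

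Let $T_i=G_i\diag(z^{x_{i1}},\dots,z^{x_{ir}})$, with $G_i$ holomorphic and invertible on $B$ and $x_{ij}\in\Z$. Gluing the bundles $\bigoplus_j\cO(x_{ij}\Gamma)$ on $\hat B_{i-1}$ gives the bundle on $S$ with \emph{multipliers} $T_i$. By Hartogs' theorem, its sections are the tuples of holomorphic maps $s_i\colon B\to\C^r$ with $s_i=T_i\,(s_{i-1}\circ f_i)$. Morphisms to the bundle with multipliers $T_i'$ are the tuples of holomorphic matrices with
\begin{equation}\label{morph}
h_i\,T_i=T_i'\,(h_{i-1}\circ f_i).
\end{equation}
Composing the $n$ steps gives a single operator $s\mapsto T\,(s\circ F)$.

\begin{lemma}\label{eigen}
Let $T$ be a germ at $0$ of a holomorphic square matrix, and let $\lambda\ne0$ be an eigenvalue of $T(0)$ of maximal modulus. Then $T\,(s\circ F)=\lambda s$ has a holomorphic solution with $s(0)\ne0$.
\end{lemma}

\begin{proof}
Choose norms and $\theta<1$ such that $\|F(x)\|\le\theta\|x\|$ and $\|T(x)\|\le\theta^{-1/2}|\lambda|$ on a small ball. By the Schwarz lemma, $\Phi s=\lambda^{-1}T\,(s\circ F)$ has norm at most $\theta^{1/2}$ on bounded maps vanishing at $0$. If $T(0)v=\lambda v$, then $\Phi v-v$ vanishes at $0$. Hence $\Phi^mv$ converges to a solution with value $v$ at $0$.
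\end{proof}

If $T$ is holomorphic on $B$, the equation extends $s$ to $B$, because $F^m(B)$ shrinks to $0$. In particular the line bundle with multipliers $G_iz^{x_i}$ depends only on $x\in\Z^n$ and $\lambda=\prod G_i(0)$. We call it $L(x,\lambda)$. Its Chern class is $\sum x_ie_i$, and $L_\lambda:=L(0,\lambda)$ runs through the flat bundles. Thus $\Pic(S)\cong\Z^n\times\C^*$, and $K=L(\mathbf 1,\kappa)$ with $\mathbf 1=(1,\dots,1)$.

A Gauduchon metric $g$ defines the degree $\deg_gL=\int c_1(L,h)\wedge\omega_g$. We use the following duality \cite{La}, \cite[\S3]{T06}: if a closed real $(1,1)$-form has non-negative integral against all Gauduchon forms, then its Bott--Chern class contains a positive current.

\begin{lemma}\label{g0}
There is a Gauduchon metric $g_0$ with $\deg_{g_0}L(x,\lambda)=\log|\lambda|$ for all $x$ and $\lambda$.
\end{lemma}

\begin{proof}
Each degree map is a linear form in $(x,y)=(x,\log|\lambda|)\in\R^{n+1}$, and these forms make up a convex cone. Suppose that it does not contain the form $y$. Then there is $(x,y)\ne0$ with $y\le0$ on which all degree maps are non-negative. Apply the duality to the corresponding real combination of Chern forms. The potentials of the resulting current are plurisubharmonic functions $\varphi_i$ near $\bar B\setminus\{0\}$ with
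\[
\varphi_i=y/n+x_i\log|z|+\varphi_{i-1}\circ f_i .
\]
They extend across $0$ and attain their maxima over $\bar B$ on $\{|z|=1\}$. So $\max_{\bar B}\varphi_i\le y/n+\max_{f_i(\bar B)}\varphi_{i-1}$. Summing over $i$ shows that $y=0$ and that each $\varphi_i$ has an interior maximum. The $\varphi_i$ are then constant and $x=0$, a contradiction.
\end{proof}

No degree map vanishes on $\Pic^0(S)$ \cite{LT}. By convexity, $\deg_gL_\lambda$ is therefore always a positive multiple of $\log|\lambda|$. We fix any Gauduchon metric $g$ and put
\[
\varrho=\tfrac12\deg K,\qquad \Delta=\{0\}\cup\{\lambda\in\C^*:\deg L_\lambda<\varrho\}.
\]
The set $\Delta$ is an open disc. We write tensor products of line bundles as products.

\section{Filtrable holomorphic bundles}\label{sec:filt}

A rank two bundle $E$ is \emph{filtrable} if it has a subsheaf of rank one. We call it \emph{obstructed} if $H^2(\End E)\ne0$. As in \cite{Sch}, put
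\[
R(S)=\{R\in\Pic^0(S):H^0(R^2)\ne0\},\qquad R_g=\{R\in R(S):\deg R\le\varrho\}.
\]
If $S$ is of Enoki type, $R(S)$ consists of the square roots of the bundles $\cO(mC)$, $m\ge0$. Otherwise $R(S)=\{L_1,L_{-1}\}$. All its elements have non-negative degree, and $R_g$ is finite. The next proposition follows \cite[\S1.1]{T10}.

\begin{proposition}\label{sub}
Let $E$ have rank two, $\det E\cong K$ and $c_2(E)\le0$.
\begin{enumerate}
\item If $M\subset E$ is a saturated subsheaf of rank one, then $c_2(E)=0$, $M$ is a subbundle, and $c_1(M)=e_I$ for some $I$.
\item If $E$ has a subbundle $L\in\Pic^0(S)$, every other line subbundle has class $k$.
\item $E$ is obstructed if and only if it has a subbundle in $R(S)$. In that case $h^2(\End E)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $E/M=KM^{-1}\otimes\mathcal I_Z$ and $c_1(M)=\sum x_ie_i$. Then $c_2(E)=\length Z+\sum x_i(x_i-1)$.

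(2) Another subbundle, of class $e_I$, maps non-trivially to $KL^{-1}$. By \eqref{nef}, $|I|-n=k\cdot(k-e_I)\ge0$.

(3) The dual of $H^2(\End E)$ is the space of trace-free maps $E\to E\otimes K$. These are nilpotent, as $H^0(K^2)=0$. A non-zero one therefore amounts to a line subbundle $M$, its kernel, and a non-zero map $KM^{-1}\to MK$, that is, a section of $M^2$. By \eqref{nef} we have $c_1(M)=0$, and $M$ is unique by (2).
\end{proof}

\begin{proposition}\label{PL}
Let $L\in\Pic^0(S)$ with $\deg L\le\varrho$. Then $L^2K^{-1}$ has $h^0=h^2=0$ and $h^1=n$. The central terms of the non-split extensions
\begin{equation}\label{ext}
0\longrightarrow L\longrightarrow E\longrightarrow KL^{-1}\longrightarrow0
\end{equation}
are simple, determine $L$, and are parametrised bijectively by
\[
P_L:=\PP H^1(L^2K^{-1})\cong\PP^{n-1}.
\]
\end{proposition}

\begin{proof}
The bundle $L^2K^{-1}$ is non-trivial of non-positive degree, so $h^0=0$. Serre duality and \eqref{nef} give $h^2=0$, and $\chi=-n$. Since $H^0(KL^{-2})=0$, a morphism between two central terms preserves $L$ and acts by scalars on $L$ and on $KL^{-1}$. With Proposition~\ref{sub}(2) this gives the parametrisation. For an endomorphism the two scalars agree, because the extension does not split. What remains lies in $H^0(L^2K^{-1})=0$.
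\end{proof}

\begin{lemma}\label{cup}
For $R\in\Pic^0(S)$ we have $h^1(KR^{-2})=h^2(KR^{-2})=h^0(R^2)$. For $R\in R(S)$ the cup product $H^1(\cO)\otimes H^1(KR^{-2})\to H^2(KR^{-2})$ is an isomorphism of lines.
\end{lemma}

\begin{proof}
The first claim follows from $\chi(R^2)=h^2(R^2)=0$ and Serre duality. By duality, the second says that a non-zero section of $R^2$ induces an injection $H^1(\cO)\to H^1(R^2)$. This is clear if $R^2=\cO$. If $R^2=\cO(mC)$, it follows from $H^0(\cO_C(jC))=0$ for $1\le j\le m$.
\end{proof}

Thus for $R\in\Pic^0(S)$ a non-split extension
\begin{equation}\label{AR}
0\longrightarrow KR^{-1}\longrightarrow A_R\longrightarrow R\longrightarrow0
\end{equation}
exists exactly when $R\in R(S)$, and its central term is unique. Every line subbundle of $A_R$ other than $KR^{-1}$ has the form $R(-D)$ with $D>0$.

\begin{proposition}\label{A}
Let $R\in R_g$.
\begin{enumerate}
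\item $A_R$ is simple and unobstructed, and the natural map $H^1(\End A_R)\to H^1(R^2K^{-1})$ is bijective.
\item If $S$ is of Enoki type, $R^{-1}(-C)$ is a subbundle of $A_R$. Otherwise $A_R$ has no subbundle in $\Pic^0(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi$ be the class of \eqref{AR}.

(1) The kernel of $\End A_R\to R^2K^{-1}$ is an extension of $\cO$ by $KR^{-2}$ with class $\pm2\xi$. Its connecting maps $H^p(\cO)\to H^{p+1}(KR^{-2})$, $p=0,1$, are bijective by Lemma~\ref{cup}. Since $H^0(KR^{-2})=H^2(\cO)=0$, the kernel has no cohomology. Now apply Proposition~\ref{PL}.

(2) A subbundle in $\Pic^0(S)$ is $R(-D)$ with $D>0$ homologous to zero, which proves the second assertion. Let $S$ be of Enoki type and $R^2=\cO(mC)$. The inclusion $R(-jC)\to R$ lifts to $A_R$ if and only if $\xi$ maps to zero in $H^1(K((j-m)C))$. Dually, the condition is that $H^1(\cO((m-j)C))\to H^1(\cO(mC))$ vanishes. For $j\le m$ this map is onto, by the proof of Lemma~\ref{cup}. For $j=m+1$ its source is zero, by Riemann--Roch. The saturation of the resulting lift is $R(-D)$ with $0\le D\le(m+1)C$. Its class $e_I$ is orthogonal to $k$, so $I=\emptyset$ and $D$ is a multiple of $C$. Hence $D=(m+1)C$.
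\end{proof}

\section{Holomorphic bundles and matrices}\label{sec:mat}

Fix $c\in\C^*$ with $c^{2n}=\kappa$ and put $d=\diag(1,z)$. For $\gamma\in\mathrm{SL}_2(\cO(B))^n$ let $E_\gamma$ be the bundle with multipliers $c\gamma_id$. It is of type \eqref{type}. We shall show that there are no other bundles of this type.

\begin{lemma}\label{coh}
Let $W$ be $L^2K^{-1}$ with $L\in\Pic^0(S)$, or $\End E_\gamma$ with $E_\gamma$ unobstructed. Let $r$ be its rank and $T_i$ its multipliers. Then $H^1(W)$ is the cokernel of
\[
\mathcal D\longrightarrow\cO(B)^{rn},\qquad (s_i)\longmapsto\big(s_i-T_i\,(s_{i-1}\circ f_i)\big),
\]
where $\mathcal D\subset\cO(B)^{rn}$ is the subspace on which the right-hand side is holomorphic.
\end{lemma}

\begin{proof}
Each $T_i$ has exactly one negative exponent, equal to $-1$, so $\mathcal D$ has codimension $n$. As $f_i(\bar B)\subset B$, the map differs from the inclusion by a compact operator, and has index $-n$. Its kernel is $H^0(W)$. An element of $\cO(B)^{rn}$ glues the trivial $W$-torsors on the pieces of $S$ to a $W$-torsor. By Hartogs' theorem this torsor is trivial exactly when the element lies in the image. So the cokernel injects into $H^1(W)$. The dimensions agree, since $\chi(W)=-n$ and $h^2(W)=0$.
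\end{proof}

The following two lemmas are of a standard kind. We include proofs.

\begin{lemma}\label{blow}
Let $V$ be a rank two bundle on $\hat B$ of degree $-1$ on $\Gamma$. Put $V'=(\pi_*V)^{\vee\vee}$ and $\delta(V)=\length(V'/\pi_*V)+\length R^1\pi_*V$. Then $\delta(V)$ is the second Chern number of $V$ relative to a frame of $V'$. If it vanishes, $V\cong\cO\oplus\cO(\Gamma)$.
\end{lemma}

\begin{proof}
Extend $V'$ trivially to $\PP^2$, and $V$ accordingly to the blow-up. Riemann--Roch gives $c_2(V)=\chi(V')-\chi(V)$, which is $\delta(V)$ by the Leray spectral sequence. If $\delta(V)=0$, there is a map $\pi^*V'\to V$ whose determinant vanishes simply along $\Gamma$. Its cokernel is a line bundle on $\Gamma$ without cohomology, hence $\cO_\Gamma(-1)$. So $V\subset\pi^*V'(\Gamma)$ is the preimage of a constant line in $V'(0)\otimes\cO_\Gamma(-1)$. Choose a frame of $V'$ adapted to that line.
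\end{proof}

\begin{lemma}\label{hopf}
Let $V$ be a rank two bundle with $c_2(V)\le0$ on a primary Hopf surface $(\C^2\setminus\{0\})/\langle G\rangle$. Then its pull-back to $\C^2\setminus\{0\}$ extends coherently to $\C^2$.
\end{lemma}

\begin{proof}
If $V$ were non-filtrable, it would be stable and carry an irreducible projectively anti-self-dual connection \cite{Bu}. As $b_2=0$ and $c_2(V)\le0$, this connection would be projectively flat. That is impossible, because a cyclic subgroup of $\PU(2)$ fixes a line. So $V$ is filtrable, and $c_2(V)\le0$ forces it to be an extension of line bundles. These are flat. Hence the pull-back is an extension of $\cO$ by $\cO$ whose class $\xi\in H^1(\C^2\setminus\{0\},\cO)$ satisfies $G^*\xi=\mu\xi$ with $\mu\in\C^*$.

For a holomorphic two-form $\eta$ put $\langle\xi,\eta\rangle=\int_{S^3}\xi\wedge\eta$. Then $\langle\xi,\eta\rangle=\mu^m\langle\xi,(G^m)^*\eta\rangle$ for all $m$. Since $G$ is a contraction, this tends to zero if $\eta$ vanishes to sufficiently high order at $0$. So $\xi$ has only finitely many non-zero Laurent coefficients, and $z^l\xi=w^l\xi=0$ for some $l$. Let $s_0$ generate the subbundle, and let $s_1,s_2$ lift $z^l,w^l$. Then $w^ls_1-z^ls_2=hs_0$ with $h$ entire. The cokernel of $(-h,w^l,-z^l)\colon\cO\to\cO^3$ is the required extension.
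\end{proof}

Let $\Sigma=B\setminus(1-\epsilon)\bar B$. We need the following special case of the main theorem of \cite{Siu}.
\begin{quote}
Let $\Omega\subset\C$ be a disc and $\mathcal V$ a holomorphic vector bundle on $\Omega\times\Sigma$. If $\mathcal V|_{\{t\}\times\Sigma}$ extends coherently to $B$ for all $t$ in a non-empty open subset of $\Omega$, then $\mathcal V$ extends coherently to $\Omega\times B$.
\end{quote}

\begin{proposition}\label{all}
Every rank two bundle $E$ on $S$ with $\det E\cong K$ and $c_2(E)\le0$ is isomorphic to some $E_\gamma$. In particular $c_2(E)=0$.
\end{proposition}

\begin{proof}
If $E$ is obstructed, it is an extension \eqref{ext} with $L\in R(S)$. Lemma~\ref{coh} then presents it by upper triangular matrices. So assume that $E$ is unobstructed.

We first deform $S$. Write $F=\Pi\circ\sigma$, where $\Pi\colon\tilde B\to B$ is the composite of the $n$ blow-ups and $\sigma$ is an embedding. Choose $v\in\C^2$ with $F(tv)\ne0$ for small $t\ne0$. Replacing $\sigma$ by $x\mapsto\sigma(x+tv)$ gives a holomorphic family $S_t$ with $S_0=S$, all of whose members contain $\Sigma$, for small $\epsilon$. Since $H^2(\mathcal End\,E)=0$, the bundle $E$ extends to a holomorphic family $E_t$ on $S_t$.

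Let $t\ne0$. The attracting fixed point $x_t$ of $F_t(x)=F(x+tv)$ is not $0$, so $F_t$ is biholomorphic near $x_t$. This germ defines a primary Hopf surface $H_t$, and $S_t$ is an iterated blow-up $\beta\colon S_t\to H_t$ \cite{Ka,Dl}. We have $c_1(E_t)=c_1(K_{S_t})$, and the analogous equality persists under each blow-down. Hence Lemma~\ref{blow} gives $c_2((\beta_*E_t)^{\vee\vee})\le0$. Iterating Kato's construction exhibits one half of the universal cover of $S_t$ as a proper modification of $B\setminus\{x_t\}$. This modification is an isomorphism over $\Sigma$ and is the pull-back of $\beta$ near $x_t$. The reflexive hull of the direct image of $E_t$ therefore extends $E_t|_\Sigma$ to $B\setminus\{x_t\}$. It extends across $x_t$ by Lemma~\ref{hopf}.

By Siu's theorem $E|_\Sigma$ extends coherently to $B$. The reflexive hull of an extension is locally free, so $E|_\Sigma$ is trivial. A frame and its dual frame extend to the pull-back of $E$ to $B_0\setminus\{0\}$, by local extension across a family of strictly convex hypersurfaces shrinking to $0$. Thus $E$ is trivial on $B_0\setminus\{0\}$ and extends across $\sigma_n(0)$ to a bundle $V_n$ on $\hat B_{n-1}$. Taking $(\pi_*V_n)^{\vee\vee}$ shows that $E$ is trivial on $B_{n-1}\setminus\{0\}$. Continuing, we get bundles $V_i$ on all $\hat B_{i-1}$, with $\det V_i\cong\cO(\Gamma)$.

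Cutting $S$ along the $n$ spheres $\partial B_i$ gives $c_2(E)=\sum\delta(V_i)$. Hence $V_i\cong\cO\oplus\cO(\Gamma)$, and $E$ has multipliers $G_id$. As $\det E\cong K$, we can multiply one vector of each frame by a unit to achieve $\det G_i=c^2$.
\end{proof}

Let $a_i$ be the upper left entry of $\gamma_i(0)$, and put
\[
\tau(E_\gamma)=c^na_1\cdots a_n,\qquad J(E_\gamma)=\{i:a_i=0\}.
\]
The composite multiplier $T$ of $E_\gamma$ has rank at most one at $0$, and $\tau=\operatorname{tr}T(0)$.

\begin{proposition}\label{trace}
The number $\tau(E)$ and the set $J(E)$ depend only on the isomorphism class of $E$. The bundle $E$ has a subbundle in $\Pic^0(S)$ if and only if $\tau(E)\ne0$, and that subbundle is $L_{\tau(E)}$.
\end{proposition}

\begin{proof}
For an isomorphism \eqref{morph} the matrices $d\,(h_{i-1}\circ f_i)\,d^{-1}$ are holomorphic, so each $h_i(0)$ is lower triangular. If $\eta_i\ne0$ is its upper left entry, then $\eta_ia_i=a_i'\eta_{i-1}$. This proves the invariance.

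If $\tau\ne0$, Lemma~\ref{eigen} gives a morphism $(s_i)\colon L_\tau\to E$ with all $s_i(0)\ne0$. Its zero divisor $D$ is defined by a section of some $L(x,\lambda)$ whose components do not vanish at $0$. This forces $(x,\lambda)=(0,1)$, so $D=0$ and $L_\tau$ is a subbundle. Conversely, let $(s_i)$ embed $L_\lambda$ as a subbundle. If $s_0(0)=0$, then $s_1$ vanishes on $\{z=0\}$, which is impossible. So $\lambda$ is an eigenvalue of $T(0)$, and $\lambda=\tau$.
\end{proof}

In particular, obstructed bundles have $|\tau|\ge1$, whereas $|\tau(A_R)|<1$ for $R\in R_g$. The split bundles of type \eqref{type} are
\begin{equation}\label{split}
L(x,\lambda)\oplus L(\mathbf 1-x,\kappa/\lambda),\qquad x\in\{0,1\}^n .
\end{equation}
They are given by constant matrices $\gamma_i$, diagonal if $x_i=x_{i+1}$ and antidiagonal otherwise. These can be chosen unitary when $|\lambda|=|c|^n$.

\section{The local structure of the moduli space}\label{sec:local}

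All deformations have fixed determinant. We write $E_\nu\to E$ if these bundles can be represented by convergent $\bar\partial$-operators on one smooth bundle. Such limits need not be unique.

\begin{proposition}\label{snc}
Let $E$ be unobstructed. Then $\tau$ is holomorphic on the smooth Kuranishi space of $E$. If $J=J(E)\ne\emptyset$, then $\tau=\prod_{j\in J}\tilde a_j$, where the $\tilde a_j$ are part of a coordinate system and $\{\tilde a_j=0\}=\{a_j=0\}$. If $E$ is split, the $d\tilde a_j$ vanish on the summand $H^1(\cO)$ of $H^1(\End E)$.
\end{proposition}

\begin{proof}
Let $E=E_\gamma$. By Lemma~\ref{coh}, the Kuranishi family is given by the matrices $\exp(\xi_i)\gamma_i$, with $\xi$ in a finite-dimensional complement of the coboundaries. The $a_i$ are holomorphic in $\xi$, and $da_j(\xi)=(\xi_j\gamma_j)_{11}(0)$. These linear forms are independent on the space of all trace-free $\xi$. On the coboundary of $(s_i)$ the $j$-th form takes the value $a_j\,(s_j-s_{j-1})_{11}(0)$. So the forms with $j\in J$ descend to independent forms on $H^1(\End E)$. We absorb the remaining factors of $\tau$ into one of the $a_j$. The last assertion holds because $J$ is independent of $\lambda$ in \eqref{split}.
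\end{proof}

For $R\in R_g$ let $U_R$ be a small ball in the Kuranishi space of $A_R$. By Proposition~\ref{A} it is an $n$-dimensional open subset of the moduli space of simple bundles, and we may assume that its members are unobstructed.

\begin{proposition}\label{node}
Let $R\in R_g$, and let $E$ be an extension \eqref{ext} with $L=R$, split or not.
\begin{enumerate}
\item The family over $U_R\setminus\{A_R\}$ extends to the blow-up of $U_R$ at $A_R$. The exceptional divisor then parametrises $P_R$, through the isomorphism of Proposition~\ref{A}(1).
\item If $E$ is not split, its Kuranishi space is the germ $\{\zeta_1\zeta_2=0\}\subset\C^{n+1}$.
\item If $E_\nu\to E$, then along a subsequence either $\tau(E_\nu)\to\tau(E)$ or $E_\nu\to A_R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Pull the family back to the blow-up, and take the kernel of its surjection onto $R$ along the exceptional divisor. On a line through $A_R$ with parameter $\zeta$, the original family has the form
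\[
\begin{pmatrix}\bar\partial_{KR^{-1}}+O(\zeta)&\xi+O(\zeta)\\ \zeta\beta+O(\zeta^2)&\bar\partial_R+O(\zeta)\end{pmatrix},
\]
where $[\beta]\in H^1(R^2K^{-1})$ is the image of the tangent vector. The modification conjugates this by $\diag(\zeta,1)$. At $\zeta=0$ we obtain the extension with class $[\beta]$.

For the other parts consider $E_0=R\oplus KR^{-1}$. We have
\[
H^1(\End E_0)=H^1(\cO)\oplus H^1(R^2K^{-1})\oplus H^1(KR^{-2})\ni(x,u,y),
\]
with summands of dimensions $1,n,1$ and of weights $0,1,-1$ for $\operatorname{Aut}(E_0)/\C^*\cong\C^*$. The obstruction space $H^2(KR^{-2})$ is a line of weight $-1$. Kuranishi's construction is equivariant, so the Kuranishi space has an equation
\[
y\,h(x,yu)=0,\qquad h(0,0)=0 .
\]
Its quadratic term is given by the cup product. Lemma~\ref{cup} therefore gives $\partial h/\partial x(0,0)\ne0$. The points with $y=0$ give extensions \eqref{ext} whose subbundle depends continuously on $x$. The points $(0,u,0)$ give the extensions with subbundle $R$ and class $u$. The points $(0,0,y)$ with $y\ne0$ give $A_R$.

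(2) The Kuranishi space of $E_0$ consists of two transverse smooth hypersurfaces at a small point $(0,u,0)$ representing $E$. By openness of versality, this germ is the product of the Kuranishi space of $E$ with a smooth germ. Since $h^1(\End E)=n+1$ by Proposition~\ref{sub}(3), the smooth factor has dimension one. The claim follows.

(3) The bundle $E$ is represented by points arbitrarily close to the origin. So the $E_\nu$ are represented by points $(x_\nu,u_\nu,y_\nu)\to0$. Along indices with $y_\nu=0$ we have $\tau(E_\nu)\to\tau(E)$. For the other indices fix a small $y_0\ne0$. By equivariance, $E_\nu$ is also represented by $(x_\nu,y_\nu u_\nu/y_0,y_0)$, which tends to $(0,0,y_0)$.
\end{proof}

\section{Stability}\label{sec:stab}

A bundle of type \eqref{type} is stable if its line subbundles have degree $<\varrho$, and semistable if they have degree $\le\varrho$. It is polystable if it is stable or a sum of two line bundles of degree $\varrho$. The following weakening of stability removes the singularities from the moduli problem.

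\begin{definition}
A bundle of type \eqref{type} is \emph{admissible} if it is simple and $\deg M<\varrho$ for every line subbundle $M$ with $c_1(M)\ne k$.
\end{definition}

\begin{proposition}\label{adm}
\begin{enumerate}
\item The admissible bundles are the stable ones and the bundles $A_R$ with $R\in R_g$. The latter are not stable and are pairwise non-isomorphic.
\item The admissible bundles with $\tau\ne0$ are the points of the spaces $P_L$ with $\deg L<\varrho$. If $R\in R(S)$ and $\deg R<\varrho$, all points of $P_R$ are stable.
\item If $E_\nu\to E$, $g_\nu\to g$ and $E$ is $g$-admissible, then $E_\nu$ is $g_\nu$-admissible for large $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An admissible bundle that is not stable has a subbundle $KR^{-1}$ with $R\in\Pic^0(S)$ and $\deg R\le\varrho$. Being simple, it is $A_R$. Conversely, for $R\in R_g$ the bundle $A_R$ is simple and its subbundles $R(-D)$ have degree $<\varrho$. So it is admissible, and $KR^{-1}$ is its only destabilising subbundle.

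(2) Use Propositions~\ref{sub}(2), \ref{PL} and~\ref{trace}. The points of $P_R$ are obstructed, so none of them is an $A_{R'}$ with $R'\in R_g$.

(3) Simplicity is open. Suppose that $E_\nu$ has a subbundle $M_\nu$ of class $e_I\ne k$ with $2\deg_{g_\nu}M_\nu\ge\deg_{g_\nu}K$. The Chern--Weil formula bounds these degrees above. The degree is proper on each component of $\Pic(S)$, so a subsequence converges to some $M$ with $\deg M\ge\varrho$. By semicontinuity there is a non-zero map $M\to E$. Its saturation $M(D)$ has a class $e_{I'}$, and $|I'|\le|I|<n$ by \eqref{nef}. This contradicts admissibility.
\end{proof}

We give $\Mpst$ the topology of the moduli space of projectively anti-self-dual connections with fixed determinant, modulo gauge transformations of determinant one. Its open subset $\Mst$ of stable bundles is also an open subspace of the moduli space of simple bundles \cite{LT}. By Proposition~\ref{all} the lower Uhlenbeck strata are empty. So $\Mpst$ is compact, as was shown in \cite{T10}, and the same holds for the parametrised moduli space of a compact path of Gauduchon metrics.

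For a semistable bundle $E$ put $\gr E=E$ if $E$ is stable, and $\gr E=M\oplus KM^{-1}$ if $M\subset E$ has degree $\varrho$. The next lemma is an easy case of the continuity principle of \cite{BTT}.

\begin{lemma}\label{limit}
Let $g_\nu\to g$, let $E_\nu$ be $g_\nu$-polystable, and let $E_\nu\to E$ with $E$ $g$-semistable. Then the instantons of $E_\nu$ converge to that of $\gr E$.
\end{lemma}

\begin{proof}
Let $E'$ be the polystable bundle of a subsequential limit of the instantons. By semicontinuity there is a non-zero map $E\to E'$. If $E$ is stable, it is an isomorphism. Otherwise $M$ or $KM^{-1}$ maps non-trivially to $E'$ and is therefore a direct summand. The determinant identifies the other summand.
\end{proof}

\begin{corollary}\label{limA}
Let $g_\nu\to g$, let $E_\nu$ be $g_\nu$-polystable, and let $E_\nu\to A_R$ with $R\in R_g$. Then every accumulation point of the instantons of $E_\nu$ is obstructed.
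\end{corollary}

\begin{proof}
If $\deg R=\varrho$, the limit is $R\oplus KR^{-1}$. Otherwise $E_\nu\not\cong A_R$ for large $\nu$, and the accumulation points lie in $P_R$ by Proposition~\ref{node}(1) and Lemma~\ref{limit}.
\end{proof}

\section{A model for the moduli space}\label{sec:model}

Let $\X=\X_g$ be the set of isomorphism classes of admissible bundles and of split polystable bundles. Let $\X^*$ be the subset of admissible ones. By \eqref{split} the split bundles form $2^{n-1}$ circles. The set $\X$ is covered by the following spaces.
\begin{itemize}
\item The open subspace $\M^\circ\subset\Mpst$ of unobstructed bundles.
\item The space $\bar P=\{\tau\ne0\}$. It is obtained from the projective bundle over $\bar\Delta\setminus\{0\}$ with fibres $P_{L_\lambda}$ by collapsing each fibre over $\partial\Delta$ to the point $L_\lambda\oplus KL_\lambda^{-1}$.
\item The balls $U_R$, $R\in R_g$. By Proposition~\ref{adm} we may choose them so that all their points except the centre are stable.
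\end{itemize}

The overlaps are open in each of these spaces. Their topologies agree, and so do their complex structures at admissible points. Indeed, the projective bundle maps holomorphically and injectively to the moduli space of simple bundles. At unobstructed points both are $n$-manifolds, so this map is an open embedding there. At a collapsed fibre the map $\bar P\to\Mpst$ is continuous by Lemma~\ref{limit}. If the point is unobstructed, the inverse is continuous too, because $\tau$ is continuous on $\M^\circ$ and the preimages under $\tau$ form a neighbourhood basis in $\bar P$.

We topologise $\X$ by declaring these subspaces open. It is Hausdorff by Proposition~\ref{isotopy} below. The map $\tau\colon\X\to\bar\Delta$ is continuous, and it is holomorphic on the complex $n$-manifold $\X^*$. By Proposition~\ref{snc} its zero divisor is a sum of smooth transverse hypersurfaces $\{a_j=0\}$. Their complement is a $\PP^{n-1}$-bundle over $\Delta\setminus\{0\}$, so $\X^*$ is connected. If $\deg K<0$, then $R_g=\emptyset$ and $\X=\M^\circ=\Mpst$. This applies to $g_0$, since $|\kappa|<1$.

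Let $\mathbb T\subset\SU(2)$ be the diagonal torus, and put
\[
Q_n=\SU(2)^n/\mathbb T^n,\qquad (\theta\cdot\gamma)_i=\theta_i\gamma_i\theta_{i-1}^{-1}.
\]

\begin{proposition}\label{unitary}
The map $\gamma\mapsto E_\gamma$ induces a homeomorphism $Q_n\to\X_{g_0}$.
\end{proposition}

\begin{proof}
Call $\gamma\in\SU(2)^n$ reducible if there are coordinate axes $\ell_i$ with $\gamma_i\ell_{i-1}=\ell_i$ for all $i\in\Z/n$. By \eqref{split} the reducible tuples give exactly the split polystable bundles. The other tuples have stabiliser $\{\pm1\}$, so their image $Q_n^*$ is a $2n$-manifold.

\emph{Stability.} A non-zero morphism $L(x,\mu^n)\to E_\gamma$ satisfies
\[
\mu z^{x_i}s_i=c\gamma_id\,(s_{i-1}\circ f_i),
\]
and this equation extends the $s_i$ to a neighbourhood of $\bar B$. The maximum of the Hermitian norm $|s_i|$ is attained on $\{|z|=1\}$, where $\gamma_id$ is unitary. Hence
\[
|\mu|\max_{\bar B}|s_i|\le|c|\max_{f_i(\bar B)}|s_{i-1}| .
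\]
It follows that $|\mu|\le|c|$, that is, $\deg L(x,\mu^n)\le\varrho$. In case of equality each $|s_i|$ has an interior maximum, so $s_i$ is constant. The equation then places each $s_i$ on an axis, and $\gamma$ is reducible. Thus $Q_n^*$ is mapped to $\Mst$.

\emph{Injectivity.} An isomorphism $E_\gamma\to E_{\gamma'}$ satisfies $h_i=\gamma_i'd\,(h_{i-1}\circ f_i)\,d^{-1}\gamma_i^{-1}$. The same argument, with the Hilbert--Schmidt norm, shows that the $h_i$ are constant. Then $dh_{i-1}d^{-1}$ is constant, so the $h_i$ are diagonal and $h_i=\gamma_i'h_{i-1}\gamma_i^{-1}$. The unitary factors of their polar decompositions satisfy the same relations and have a common determinant. Dividing by a square root of it gives $\theta\in\mathbb T^n$ with $\gamma'=\theta\cdot\gamma$.

\emph{Surjectivity.} The map is continuous by Lemma~\ref{limit}. The image of $Q_n^*$ is open in the connected $2n$-manifold $\Mst=\X^*_{g_0}$ by invariance of domain. It is closed there because $Q_n$ is compact. So the map is a continuous bijection of compact Hausdorff spaces.
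\end{proof}

We recall a comparison of deformation complexes from \cite[\S1.4]{T10} and \cite{LT}. If a polystable bundle $E$ is unobstructed, the second cohomology of the deformation complex of its instanton vanishes. The first cohomology maps isomorphically to $H^1(\End E)$ if $E$ is stable. If $E$ is split, its image contains the two off-diagonal summands.

\begin{proposition}\label{isotopy}
For every $g$ there is a homeomorphism $\X_{g_0}\to\X_g$ that maps fibres of $\tau$ onto fibres of $\tau$ and preserves each set $\{a_j=0\}$.
\end{proposition}

\begin{proof}
Join $g_0$ to $g$ by a segment $g_t$ of Gauduchon metrics. It suffices to compare the spaces $\X_{g_t}$ for $t$ in a small closed neighbourhood of a given $t_0$. For such $t$ we have $R_{g_t}\subset\mathcal R:=R_{g_{t_0}}$. Choose $\varepsilon<1$ such that the disc $\{|\lambda|\le\varepsilon\}$ lies in all the discs $\Delta$ and contains no non-zero $\tau(A_R)$, $R\in\mathcal R$. For $R\in\mathcal R$ with $\tau(A_R)=0$, shrink $U_R$ and the interval so that the points of $U_R$ satisfy $|\tau|<\varepsilon$ and are admissible for all $t$. Let $U_R'\Subset U_R$ be a concentric open ball. In the parametrised instanton moduli space consider
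\[
Z=\Big\{(E,t):\ |\tau(E)|\le\varepsilon,\ E\notin\bigcup U'_R\Big\}.
\]
Its points are unobstructed. By Proposition~\ref{node}(3) it has no obstructed accumulation point, so it is compact. By Lemma~\ref{limit} and Corollary~\ref{limA}, its frontier consists of the pairs with $|\tau(E)|=\varepsilon$ or $E\in\partial U_R'$. These bundles are stable for all $t$.

Pass to instantons framed at a point. Near the preimage of $Z$, the parametrised moduli space is then a smooth $\PU(2)$-manifold on which $t$ is a submersion \cite{DK}. Kuranishi's gauge fixing depends smoothly on parameters, so $\tau$ and the local functions $\tilde a_j$ are smooth on it. We construct a vector field $V$ with $dt(V)=1$ and $d\tau(V)=0$ that is tangent to all $\{a_j=0\}$. On the stable part we take a field that keeps the isomorphism class of the bundle fixed. At a split point of $Z$ we have $\tau=0$, and $(t,(\tilde a_j)_{j\in J})$ is a submersion by Proposition~\ref{snc} and the comparison above. There we take a field annihilating the $\tilde a_j$. The conditions on $V$ are convex, so we can patch these fields and average over $\PU(2)$. Near the frontier we use only fields of the first kind.

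The flow of $V$ gives homeomorphisms between the slices of $Z$. They preserve $\tau$ and the sets $\{a_j=0\}$, and they are the identity near the frontier. Extend them by the identity on the balls $U_R'$. On $\{|\tau|\ge\varepsilon\}$, trivialise the projective bundle and extend them by a radial stretching of the annulus that is the identity near its inner boundary.
\end{proof}

\section{Non-filtrable holomorphic bundles}\label{sec:nonf}

Let $p\colon S'\to S$ be the connected double cover and $\iota$ its involution. The surface $S'$ is the Kato surface of the sequence $(f_i)_{i\in\Z/2n}$, with germ $F^2$. We denote its basis of $H^2$ by $e_i'$.

\begin{proposition}\label{virtual}
For every bundle $E$ of type \eqref{type}, the bundle $p^*E$ is filtrable.
\end{proposition}

\begin{proof}
Let $\mathbb K$ be the field of meromorphic germs at $0$, and $\phi=F^*$. For $x\in\mathbb K^*$ and large $m$, either $\phi^mx$ or its inverse is holomorphic. Indeed, $F^m$ is a chart of $mn$ successive blow-ups, and blowing up a point of indeterminacy lowers the intersection number of the divisors of zeros and poles.

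Write $E=E_\gamma$, and let $\Phi s=T\phi(s)$ be the composite operator on $\mathbb K^2$. A $\Phi$-invariant line defines a saturated subsheaf of rank one near $0$. Invariance propagates it to all pieces of $S$, so that $E$ is filtrable. Likewise a $\Phi^2$-invariant line makes $p^*E$ filtrable. These notions do not change when $\Phi$ is multiplied by an element of $\mathbb K^*$.

Take $s\ne0$. We may assume that $s$ and $\Phi s$ are independent, and that $\Phi^2s=a\Phi s+bs$ with $a\ne0$, since otherwise $\mathbb Ks$ is the required line. Here $b\ne0$, as $\det T\ne0$. Replacing $(\Phi,s)$ by $(a^{-1}\Phi,\Phi s)$, we obtain
\[
\Phi^2s=\Phi s+xs,\qquad x=\phi(b)/(a\,\phi(a)).
\]
Replacing $s$ by $\Phi^ms$ replaces $x$ by $\phi^mx$. So we may assume that each of $x$ and $\phi(x)/x$ is holomorphic or has holomorphic inverse. In the basis $s,\Phi s$ the matrices of $\Phi$ and $\Phi^2$ are
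\[
\begin{pmatrix}0&x\\1&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}x&x\\1&1+\phi(x)\end{pmatrix}.
\]
If $x$ is holomorphic, the first matrix has trace one, and Lemma~\ref{eigen} gives an invariant line. Otherwise $1/x$ vanishes at $0$. Divide the second matrix by that one of $x,\phi(x)$ which makes it holomorphic. At $0$ the result is triangular with a diagonal entry $1$. Lemma~\ref{eigen}, applied to $F^2$, gives a $\Phi^2$-invariant line.
\end{proof}

Consider triples $(M,D,\vartheta)$ of the following kind:
\begin{itemize}
\item $M$ is a line bundle on $S'$ of class $e_I'$, $I\subset\Z/2n$, such that $M^{-1}\otimes\iota^*M$ has no non-zero meromorphic section;
\item $D\ge0$ is a divisor on $S$ with $\det p_*M\cong K(-D)$;
\item $\vartheta\colon M|_{p^*D}\to\iota^*M|_{p^*D}$ is an isomorphism with $\iota^*\vartheta\circ\vartheta=\mathrm{id}$.
\end{itemize}
The preimage in $(M\oplus\iota^*M)(p^*D)$ of the graph of $-\vartheta$ is $\iota$-invariant. It descends to a sheaf $E(M,D,\vartheta)$ on $S$.

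\begin{proposition}\label{nonfilt}
This construction is a bijection from isomorphism classes of triples, modulo $\iota$, to isomorphism classes of non-filtrable bundles of type \eqref{type}. Only finitely many pairs $(M,D)$ occur. For each of them, the $\vartheta$ form a torsor under a commutative linear algebraic group of dimension at most $(n-1)/2$.
\end{proposition}

\begin{proof}
Let $\delta$ be a local equation of $p^*D$, and let $m,m'$ be local frames of $M,\iota^*M$ with $\vartheta(m)=m'$. For $E=E(M,D,\vartheta)$, the sheaf $p^*E$ has the frame $m,(m-m')/\delta$. So it contains $M$ and $\iota^*M$ as subbundles, and $E$ is of type \eqref{type}. Any further line subbundle of $p^*E$ would be the graph of a non-zero meromorphic map $M\to\iota^*M$. There is none, so $E$ is non-filtrable and determines the triple up to $\iota$.

Conversely, let $E$ be non-filtrable. By Propositions~\ref{virtual} and~\ref{sub}, $p^*E$ has a subbundle $M$ of some class $e'_I$. The induced map $p_*M\to E$ is injective. Let $D$ be the divisor of its determinant. The subbundles $M$ and $\iota^*M$ coincide over $p^*D$, which defines $\vartheta$, and $p^*E$ has the local frames described above. Suppose that $\mu\colon M\to\iota^*M$ is meromorphic and non-zero. Then $\iota^*\mu\circ\mu$ is a constant, which we may scale to $1$. The graph of $\mu$ is then $\iota$-invariant and descends, a contradiction. This proves the bijection.

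Let $I_j\subset\Z/n$ be the set of residues with exactly $j$ preimages in $I$. Then $[D]=e_{I_0}-e_{I_2}$. If $I_1$ were empty, $M$ would be a pull-back and $M\cong\iota^*M$. So $I_1\ne\emptyset$. By \eqref{nef} we have $|I_0|\le|I_2|$, and hence $|I_0|\le(n-1)/2$.

The set $I$ determines $D$. This is clear unless $S$ is of Enoki type, and in that case it suffices to exclude $D\ge C$. If $D\ge C$, the existence of $\vartheta$ makes $e'_I-\iota^*e'_I$ orthogonal to all $e_i'-e_{i+1}'$. Being anti-invariant, this class is then zero, contrary to $I_1\ne\emptyset$. The set $I$ also determines $M$, because twisting $M$ by $p^*L_\lambda$ twists $\det p_*M$ by $L_\lambda^2$, and $p^*L_{-1}$ is trivial.

The $\vartheta$ form a torsor under $\{u\in H^0(\cO_{p^*D}):u\,\iota^*u=1\}$, whose Lie algebra is $H^0(L_{-1}|_D)$. We have $H^1(L_{-1})=0$. Also $H^2(L_{-1}(-D))=0$, since $k\cdot(k+D)<0$. Hence $H^1(L_{-1}|_D)=0$, and the dimension is $-\frac12D\cdot(D+k)=|I_0|$.
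\end{proof}

\begin{corollary}\label{parity}
Let $S$ be of Enoki type. If $n$ is even, all bundles of type \eqref{type} are filtrable. If $n$ is odd, there is a family of non-filtrable ones of dimension $(n-1)/2$.
\end{corollary}

\begin{proof}
For a triple, $k\cdot D=|I_2|-|I_0|$ is a non-negative multiple of $n$ smaller than $n$. So it is zero, and $|I|=n$. The classes of divisors supported on $p^{-1}(C)$ are all vectors with coordinate sum zero. Fix $G$ with $c_1(G)=e_1'$. Then any $M$ with $|I|=n$ is the product of a pull-back, the bundle of a divisor and, if $n$ is odd, $G$.

If $n$ is even, $M^{-1}\otimes\iota^*M$ is therefore the bundle of a divisor, and there are no triples. Let $n$ be odd. If $G\otimes\iota^*G^{-1}=\cO(\Theta)$, then $\Theta=C_1'+\dots+C_n'+j\,p^*C$ for some $j$, where the $C'_i$ are the rational curves of $S'$. But then $\Theta+\iota^*\Theta=(2j+1)p^*C$ would be principal. So the condition on meromorphic sections always holds.

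Now take $I_2=\{2,4,\dots,n-1\}$, $I_1=\{n\}$ and $D=C_1+C_3+\dots+C_{n-2}$. The divisor $D$ is a disjoint union of smooth rational curves, and $M$ and $\iota^*M$ have equal degrees on their lifts. Hence $\vartheta$ exists, and $|I_0|=(n-1)/2$.
\end{proof}

\section{The moduli spaces}

We now state the result. Recall that $\varrho=\frac12\deg K$, and that $\X$ consists of the polystable bundles together with the bundles $A_R$ for $R\in R_g$.

\begin{theorem}\label{main}
Let $S$ be a Kato surface with $b_2(S)=n\ge1$, and let $g$ be any Gauduchon metric on $S$.
\begin{enumerate}
\item The complement $\X^*$ of the $2^{n-1}$ circles of split bundles in $\X$ is a connected complex $n$-manifold, on which $\tau\colon\X\to\bar\Delta$ is holomorphic. The fibres of $\tau$ over $\partial\Delta$ are points. Over $\Delta\setminus\{0\}$ it is a projective bundle with fibres $P_{L_\lambda}\cong\PP^{n-1}$. Its zero divisor in $\X^*$ is reduced with simple normal crossings and has exactly $n$ irreducible components. There is a homeomorphism $\X\to Q_n$ taking the fibres of $\tau$ to the level sets of $a_1\cdots a_n$.

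\item If $\deg K<0$, then $\Mpst=\X$ and $\Mst=\X^*$.

\item If $\deg K\ge0$, then $\Mpst$ is obtained from $\X$ by one operation for each $R\in R_g$:
\begin{itemize}
\item if $\deg R<\varrho$, blow up $A_R$ and identify the exceptional divisor with the fibre $P_R$ by the linear isomorphism $T_{A_R}\X^*\to H^1(R^2K^{-1})$;
\item if $\deg R=\varrho$, identify $A_R$ with the point $R\oplus KR^{-1}$.
\end{itemize}
The point $A_R$ lies in the fibre over $R^{-1}(-C)$ if $S$ is of Enoki type, and in the central fibre otherwise.

\item $\Mst$ is a reduced irreducible complex space of dimension $n$. Its singular locus is the disjoint union of the $P_R$ with $R\in R(S)$ and $\deg R<\varrho$. Along these it has the local equation $\zeta_1\zeta_2=0$ in $\C^{n+1}$. Over $\Mst$, the identification map in (3) is the normalisation.

\item $\Mpst$ is homotopy equivalent to the wedge of $Q_n$ and $|R_g|$ circles, where
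\[
|R_g|=\begin{cases}
0&\text{if }\deg K<0,\\
2\lfloor\deg K/\vol C\rfloor+2&\text{if $\deg K\ge0$ and $S$ is of Enoki type},\\
2&\text{otherwise.}
\end{cases}
\]
On a surface of Enoki type without an elliptic curve, $|R_g|$ is unbounded as $g$ varies.

\item The non-filtrable bundles are the bundles $E(M,D,\vartheta)$ of section~\ref{sec:nonf}. They lie in the central fibre and form finitely many families of dimension at most $(n-1)/2$. On a surface of Enoki type there are none if $n$ is even, and the bound is attained if $n$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) were proved in section~\ref{sec:model}, except for the connectedness of $\{a_j=0\}\cap\X^*$. In $\SU(2)^n$ the set $\{a_j=0\}$ is a connected manifold of dimension $3n-2$. The reducible tuples in it form a finite union of $n$-tori, which is empty for $n=1$ and has codimension at least two otherwise. Their complement is therefore connected.

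(3) Let $\tilde\X$ be the blow-up of $\X$ at the points $A_R$ with $\deg R<\varrho$. Define $q\colon\tilde\X\to\Mpst$ as the identity on polystable bundles and by the stated identifications elsewhere. It is continuous at polystable bundles by section~\ref{sec:model}. It is holomorphic near the exceptional divisors by Propositions~\ref{node}(1) and~\ref{adm}(2). It is continuous at the remaining points $A_R$ by Lemma~\ref{limit}. Since $\tilde\X$ is compact and $\Mpst$ is Hausdorff, the surjection $q$ is a quotient map. The position of $A_R$ is given by Propositions~\ref{A}(2) and~\ref{trace}.

(4) The obstructed stable bundles are the points of the $P_R$ with $\deg R<\varrho$, and elsewhere $q$ is biholomorphic over $\Mst$. At $E\in P_R$ the local equation is given by Proposition~\ref{node}(2). The point $E$ has two preimages. Near each of them $q$ is an injective holomorphic map from an $n$-manifold, hence an isomorphism onto one branch. The two branches are different, because off $P_R$ the function $\tau$ is close to $\tau(E)$ on one and close to $\tau(A_R)\ne\tau(E)$ on the other. So $q$ is the normalisation. Its source $q^{-1}(\Mst)$ is connected, so $\Mst$ is irreducible.

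(5) Up to homotopy, gluing an exceptional divisor to $P_R$ amounts to attaching a cylinder $\PP^{n-1}\times[0,1]$ along these two submanifolds. The second attaching map is null-homotopic: slide $P_R$ radially out to $\partial\Delta$, within $\{|\tau|\ge1\}$, where nothing was blown up. We are thus coning off the exceptional divisor, which undoes the blow-up, and identifying the vertex with another point. So each operation in (3) adds one circle. The formula for $|R_g|$ follows from the description of $R(S)$.

Suppose that $S$ is of Enoki type without an elliptic curve, and that $\deg K\le m\vol C$ for some integer $m$ and all $g$. By the duality quoted before Lemma~\ref{g0}, the class $-k$ of $K^{-1}(mC)$ then contains a closed positive current. On a class VII surface the de Rham class of such a current is a non-negative combination of classes of curves \cite[\S3]{T06}. All curves of $S$ are orthogonal to $k$, whereas $k^2=-n$. This is a contradiction.

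(6) This follows from Propositions~\ref{trace} and~\ref{nonfilt} and Corollary~\ref{parity}.
\end{proof}

For $n=1$ the map $\tau$ identifies $\X$ with $\bar\Delta$, and blowing up changes nothing. Part (3) then identifies $R^{-1}(-C)$ with $R$, and we recover the self-intersecting discs of \cite{Sch}. In the limit case an interior point is attached to the boundary circle.

For $n=2$ the space $Q_2$ is a four-sphere, in agreement with the picture in \cite{T10}. On a surface of Enoki type with $\deg K>0$, the stable part is a non-normal surface whose double curves are projective lines, and all of its points are filtrable.

Finally, $Q_n$ is simply connected, being the quotient of a simply connected manifold by a torus. So for every $n$ and $g$ the fundamental group of $\Mpst$ is free of rank $|R_g|$. In particular, for every value of $b_2$ a single Enoki surface without an elliptic curve carries instanton moduli spaces of type \eqref{type} of infinitely many homotopy types.

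\end{document}
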